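\documentclass[leqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title[Fractional Burgers rarefaction waves: a short proof]
{A Short Proof of the Optimal Decay Estimates for Fractional Burgers Rarefaction Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Phan and Stefanov on the rate at which solutions of the one-dimensional fractional Burgers equation, with dissipation of order $\alpha\in(1,2)$, approach a rarefaction wave. The theorem is obtained in full, including the dependence of the constants on the data. We compare the solution with the inviscid wave itself, whose fractional Laplacian is explicit, and apply one linear $L^1$ inequality three times. The proof needs no viscous profile, no approximation of the data, no energy estimate, and no fractional Sobolev inequality. The explicit formula also shows that a logarithmic factor is necessary, which had been left open: for every admissible datum and every $p>1/(\alpha-1)$, the $L^p$ error has the exact order $t^{-(\alpha-1-1/p)/\alpha}(\log t)^{(1+1/p)/\alpha}$ as $t\to\infty$.
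\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

\subsection{Problem setting and main results}

This paper concerns the large-time behavior of bounded solutions of the fractional Burgers equation
\begin{equation}\label{eq:burgers}
\left\{
\begin{aligned}
u_t+\Lambda^\alpha u+uu_x&=0, &&(t,x)\in(0,\infty)\times\R,\\
u(0,x)&=u_0(x), &&x\in\R,
\end{aligned}
\right.
\end{equation}
with $\Lambda^\alpha=(-\partial_x^2)^{\alpha/2}$ and $\alpha\in(1,2)$. Fix two states $u_-<u_+$. The step $w^R(0,\cdot)$, equal to $u_-$ on $(-\infty,0)$ and to $u_+$ on $[0,\infty)$, evolves under the inviscid Burgers equation into the rarefaction wave
\begin{equation}\label{eq:wave}
w^R(t,x)=u_-+\frac{(x-u_-t)^+-(x-u_+t)^+}{t},\qquad t>0,
\end{equation}
where $r^+=\max\{r,0\}$. Thus $w^R=x/t$ for $u_-t<x<u_+t$, and $w^R=u_\pm$ on the two sides of this interval.

\smallskip
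With the convention $1/\infty=0$, the critical exponent and the decay exponents are
\[
q_c=\frac1{\alpha-1},\qquad \gamma_p=\frac{\alpha-1-1/p}{\alpha}.
\]
Note that $0<\gamma_p<1$ for $p\in(q_c,\infty]$. We denote the initial perturbation and its weak-Lorentz quasi-norm by
\begin{equation}\label{eq:M}
z_0=u_0-w^R(0,\cdot),\qquad
M=\|z_0\|_{L^{q_c,\infty}(\R)}=\sup_{\lambda>0}\lambda\,\bigl|\{|z_0|>\lambda\}\bigr|^{1/q_c}.
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $\log^+t=(\log t)^+$. The letters $C$ and $c$ stand for positive constants that depend at most on $\alpha$, $p$, and $u_\pm$. In particular, they never depend on $u_0$.

\smallskip
Our purpose is to give a short proof of the following result, which contains \cite[Theorem~1.1]{PS1}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2)$, $u_-<u_+$, and $p\in(q_c,\infty]$. Let $u$ be the bounded solution of \eqref{eq:burgers} with a datum $u_0\in L^\infty(\R)$ for which $z_0\in L^p(\R)\cap L^{q_c,\infty}(\R)$. Then, for all $t\ge0$,
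\begin{equation}\label{eq:main}
\|u(t,\cdot)-w^R(t,\cdot)\|_p
\le C\bigl(1+\|z_0\|_p+M\bigr)(1+t)^{-\gamma_p}\bigl[1+\log(2+t)\bigr],
\end{equation}
where $C=C(\alpha,p,u_-,u_+)$. For $t\ge1$, the same bound holds without the term $\|z_0\|_p$. Moreover,
\begin{equation}\label{eq:sharp}
\|u(t,\cdot)-w^R(t,\cdot)\|_p\le C\,t^{-\gamma_p}\bigl(1+M+\log^+t\bigr)^{1-\gamma_p},\qquad t>0.
\end{equation}
\end{theorem}

Whether a logarithm must appear in \eqref{eq:main} is stated as an open question in \cite{PS1,PS2}. As a by-product of the proof, we show that it must, and that \eqref{eq:sharp} is the true rate for every solution. This second result plays no part in the proof of the first.

\begin{theorem}\label{thm:lower}
Let $\alpha\in(1,2)$, $u_-<u_+$, $u_0\in L^\infty(\R)$, and $M<\infty$. There are $c=c(\alpha,u_-,u_+)>0$ and $t_0=t_0(\alpha,u_-,u_+,M)>1$ such that, for every $p\in[1,\infty]$,
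\begin{equation}\label{eq:lower}
\|u(t,\cdot)-w^R(t,\cdot)\|_p\ge c\,t^{-\gamma_p}(\log t)^{1-\gamma_p},\qquad t\ge t_0.
\end{equation}
\end{theorem}

In particular, the exponent $\gamma_p$ cannot be increased, and no such solution converges to $w^R$ in $L^p(\R)$ when $p\le q_c$.

\subsection{Relation to earlier work}

Karch, Miao, and Xu \cite[Theorem~1.1]{KMX} proved convergence to $w^R$ in $L^p(\R)$ for $p>(3-\alpha)/(\alpha-1)$, for data of bounded variation with $z_0\in L^1(\R)$. Their algebraic exponent is $\frac12(\alpha-1-(3-\alpha)/p)$. They introduced for \eqref{eq:burgers} a general scheme that we also follow: show that some norm of the error grows at most logarithmically, and then gain decay from a slope bound of size $1/t$.

\smallskip
The closest work is that of Phan and Stefanov \cite{PS1}, who proved \eqref{eq:main} and, for a step datum, a lower bound of order $t^{-\gamma_p}$. They apply the theorem to a radiating-gas model in \cite{PS2}. We know of no other proof. Their argument compares $u$ with a solution of the classical viscous Burgers equation, using the estimates of Hattori and Nishihara \cite{HN}. It bounds the weak $L^{q_c}$ norm of the difference by truncation and absorption, after approximating the data by integrable perturbations. For finite $p$, it continues with a time-weighted energy estimate based on the Stroock--Varopoulos and fractional Morrey inequalities. For $p=\infty$, it uses a pointwise comparison principle and a one-sided slope bound.

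\smallskip
Several ideas below come from \cite{PS1}. These are the observation that the residual is of size $1/t$ in $L^{q_c,\infty}(\R)$, the use of truncated $L^1$ norms together with the monotonicity of the profile, and the passage from the critical bound and the slope bound to $L^\infty$ and then to $L^p$. For $t\ge1$, the logarithmic power in \eqref{eq:sharp} can also be extracted from the intermediate estimates of that paper. We use none of its results.

\smallskip
Our tools are classical. Lemma~\ref{lem:linear} is an $L^1$ contraction estimate of a familiar kind, resting on the fractional Kato inequality \cite[Lemma~1]{DI}; see \cite{Alibaud,EJ} for such estimates without integrability. Control of norms through the integrals $\int(f-k)^+$ is as in B\'enilan and Crandall \cite{BC}, and time-dependent truncation levels are a standard device in proofs of maximum principles. The bound $u_x\le1/t$ goes back to Ole\u{\i}nik \cite{Oleinik}, and fractional versions appear in \cite{KMX,AA,IS,PS1}. We prove the forms that we need, so the only results quoted are the two in Section~\ref{sec:existence}.

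\subsection{Approach}

The simplification comes from three choices.

\smallskip
First, we do not smooth the wave. The function $w^R(t,\cdot)$ is piecewise linear, so $F=-\Lambda^\alpha w^R$ is an explicit difference of two powers. This replaces the viscous profile and all estimates for it.

\smallskip
Second, we truncate $u-w^R$ at a level $m(t)$ that rises like $\lambda\log t$. The rising level changes the source from $F$ to $F-\lambda/t$, and the integral of the positive part of this function is at most $C\lambda^{1-q_c}/t$. The unknown does not occur in this bound. The critical estimate therefore follows from one integration in time, with nothing to absorb, no norm that must be known to be finite beforehand, and no approximation of the data.

\smallskip
Third, each of the functions
\[
tu_x-1,\qquad u-u_+-k,\qquad u-w^R-m(t)
\]
is a subsolution of a linear equation $g_t+(ag)_x+\Lambda^\alpha g=f$. One $L^1$ inequality for this equation gives, respectively, the slope bound, the bound for short times, and the critical bound. It replaces both the energy method and the pointwise comparison principle.

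\subsection{Paper organization}

Section~\ref{sec:preliminary} contains the formula for $F$, the linear inequality, and its three applications. The two theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminary analysis and estimates}\label{sec:preliminary}

From now on, we abbreviate $q=q_c$ and $d=u_+-u_-$, and we set $z=u-w^R$.

\subsection{Existence and smoothing}\label{sec:existence}

We quote two standard facts. The first is the integral formula for the operator \cite[Theorem~1]{DI}, in symmetrized form:
\begin{equation}\label{eq:operator}
\Lambda^\alpha f(x)=c_\alpha\int_0^\infty\frac{\delta_hf(x)}{h^{1+\alpha}}\,dh,
\qquad \delta_hf(x)=2f(x)-f(x+h)-f(x-h),
\end{equation}
with a constant $c_\alpha>0$. As usual, this formula gives the meaning of $\Lambda^\alpha f$ for $f\in C_b^2(\R)$. We use it for any bounded $f$, at the points where the integral converges absolutely. The second fact is the well-posedness theorem of Droniou, Gallou\"et, and Vovelle.

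\begin{theorem}[{\cite[Theorem~1.1]{DGV}; see also \cite[Theorem~7]{DI}}]\label{thm:existence}
For $\alpha\in(1,2)$ and $u_0\in L^\infty(\R)$, problem \eqref{eq:burgers} has exactly one bounded solution. It belongs to $C_b^\infty([\tau,T]\times\R)$ whenever $0<\tau<T<\infty$, it satisfies the equation pointwise for $t>0$, and $u(t,\cdot)\to u_0$ in $L^1_{\mathrm{loc}}(\R)$ as $t\downarrow0$.
\end{theorem}

\subsection{The inviscid rarefaction profile}

The wave $w^R$ takes values in $[u_-,u_+]$ and is Lipschitz on $[\tau,\infty)\times\R$ for every $\tau>0$. It satisfies $w^R_x\ge0$ and $w^R_t+w^Rw^R_x=0$ almost everywhere, and it tends to $w^R(0,\cdot)$ in $L^1_{\mathrm{loc}}(\R)$ as $t\downarrow0$.

\begin{lemma}\label{lem:residual}
Let $F=-\Lambda^\alpha w^R$ and $\kappa=c_\alpha/(\alpha(\alpha-1))$. For $t>0$ and $x\ne u_\pm t$,
\begin{equation}\label{eq:F}
F(t,x)=\frac\kappa t\Bigl(|x-u_-t|^{1-\alpha}-|x-u_+t|^{1-\alpha}\Bigr).
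\end{equation}
Furthermore, for all $t,h,\lambda>0$,
\begin{equation}\label{eq:F-bounds}
\|\delta_hw^R(t,\cdot)\|_1\le\frac{2h^2}{t},\qquad
\|F(t,\cdot)\|_1=Ct^{1-\alpha},\qquad
\int_\R\Bigl(F(t,x)-\frac\lambda t\Bigr)^+dx\le\frac{C\lambda^{1-q}}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Applied to the function $x\mapsto x^+$, the operator $-\delta_h$ gives $(h-|x|)^+$. Hence, by \eqref{eq:wave},
\[
-\delta_hw^R(t,x)=\frac1t\Bigl[(h-|x-u_-t|)^+-(h-|x-u_+t|)^+\Bigr].
\]
The first bound in \eqref{eq:F-bounds} follows, and so does \eqref{eq:F}, because
\[
\int_0^\infty\frac{(h-|y|)^+}{h^{1+\alpha}}\,dh=\frac{|y|^{1-\alpha}}{\alpha(\alpha-1)}.
\]
The function $F(1,\cdot)$ is locally integrable and is $O(|x|^{-\alpha})$ at infinity. Since $F(t,x)=t^{-\alpha}F(1,x/t)$, we obtain the second assertion. For the third, drop the negative term in \eqref{eq:F} and use
\[
\int_\R\bigl(\kappa|y|^{1-\alpha}-\lambda\bigr)^+dy
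=\int_\lambda^\infty2(\kappa/\mu)^q\,d\mu=\frac{2\kappa^q}{q-1}\lambda^{1-q}.\qedhere
\]
\end{proof}

\subsection{A linear inequality}

The next lemma assumes no decay in $x$.

\begin{lemma}\label{lem:linear}
Let $a$ and $g$ be bounded on $(0,T]\times\R$ and Lipschitz on $[\tau,T]\times\R$ for every $\tau\in(0,T)$. Assume that $g(t,\cdot)\to g_0$ in $L^1_{\mathrm{loc}}(\R)$ as $t\downarrow0$, and that for each $t$ either $g(t,\cdot)$ or $g(t,\cdot)+w^R(t,\cdot)$ belongs to $C_b^2(\R)$. If
\[
g_t+(ag)_x+\Lambda^\alpha g\le f\quad\text{almost everywhere}
\]
for a measurable function $f$, then
\begin{equation}\label{eq:linear}
\int_\R g^+(T,x)\,dx\le\int_\R g_0^+\,dx+\int_0^T\!\!\int_\R f^+\,dx\,dt.
\end{equation}
\end{lemma}

\begin{proof}
We use the weight $\varphi(x)=(1+x^2/R^2)^{-1}$ with $R\ge1$. When $R=1$, we have $\varphi(x)=\operatorname{Re}\int_0^\infty e^{-\xi+ix\xi}\,d\xi$, so $\Lambda^\alpha\varphi=\Gamma(1+\alpha)\operatorname{Re}\,(1-ix)^{-1-\alpha}$ and $|\Lambda^\alpha\varphi|\le2\varphi$. By scaling, for every $R\ge1$,
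\[
|\varphi'|\le\varphi/R,\qquad |\Lambda^\alpha\varphi|\le2\varphi/R.
\]

Fix $t>0$. Considering the cases $g(t,x)>0$ and $g(t,x)\le0$ separately, we see that $\delta_h(g^+)\le\mathbf 1_{\{g>0\}}\delta_hg$. Therefore
\[
\int_\R g^+\,\delta_h\varphi\,dx=\int_\R\varphi\,\delta_h(g^+)\,dx\le\int_{\{g>0\}}\varphi\,\delta_hg\,dx.
\]
Both $\|\delta_h\varphi\|_1$ and $\|\varphi\,\delta_hg\|_1$ are $O(\min\{h^2,1\})$; for the latter, we use the hypothesis on $g$ and the first bound in \eqref{eq:F-bounds}. So we may integrate against $c_\alpha h^{-1-\alpha}\,dh$ and apply Fubini's theorem, which gives
\begin{equation}\label{eq:kato}
\int_\R g^+\Lambda^\alpha\varphi\,dx\le\int_{\{g>0\}}\varphi\,\Lambda^\alpha g\,dx.
\end{equation}

The function $y(t)=\int_\R g^+\varphi\,dx$ is locally Lipschitz on $(0,T]$. By the chain rule for Lipschitz functions, $(g^+)_t=\mathbf 1_{\{g>0\}}g_t$ and $(ag^+)_x=\mathbf 1_{\{g>0\}}(ag)_x$ almost everywhere. Multiply the differential inequality by $\mathbf 1_{\{g>0\}}\varphi$, integrate in $x$, and use \eqref{eq:kato}. For almost every $t$, this yields
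\[
y'\le\int_\R f^+\,dx+\int_\R g^+\bigl(a\varphi'-\Lambda^\alpha\varphi\bigr)\,dx
\le\int_\R f^+\,dx+\frac{\sup|a|+2}{R}\,y.
\]
Since $g$ is bounded and $\varphi$ is integrable, $y(t)\to\int_\R g_0^+\varphi\,dx$ as $t\downarrow0$. By Gronwall's lemma, $y(T)$ is at most $e^{(\sup|a|+2)T/R}$ times the right-hand side of \eqref{eq:linear}. Now let $R\to\infty$ and use monotone convergence.
\end{proof}

\subsection{Slope and critical estimates}

In the applications of Lemma~\ref{lem:linear} below, the regularity hypotheses hold by Theorem~\ref{thm:existence} and the properties of $w^R$ listed above.

\begin{lemma}\label{lem:slope}
For every $t>0$, we have $u_x(t,\cdot)\le1/t$.
\end{lemma}

\begin{proof}
Fix $\tau>0$, and set $a(t,x)=u(t+\tau,x)$ and $g=ta_x-1$. Then $g_0=-1$ and
\[
g_t+(ag)_x+\Lambda^\alpha g=t\,\bigl(a_t+aa_x+\Lambda^\alpha a\bigr)_x=0.
\]
Lemma~\ref{lem:linear} gives $g\le0$. Thus $u_x(t,\cdot)\le1/(t-\tau)$ for $t>\tau$, and we let $\tau\downarrow0$.
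\end{proof}

For $t\ge0$ and $k\ge0$, we define
\[
Y(t,k)=\int_\R\bigl(z(t,x)-k\bigr)^+dx,\qquad A(t)=1+M+\log^+t,
\]
with $A(0)=1+M$. By \eqref{eq:M}, for $k>0$,
\begin{equation}\label{eq:initial}
Y(0,k)\le\int_\R\bigl(|z_0|-k\bigr)^+dx=\int_k^\infty\bigl|\{|z_0|>\mu\}\bigr|\,d\mu\le\frac{M^q}{q-1}\,k^{1-q}.
\end{equation}
The next lemma propagates this bound in time.

\begin{lemma}\label{lem:critical}
If $M<\infty$, then, for every $t>0$,
\begin{align}
Y(t,k+d)&\le Y(0,k), &&k\ge0,\label{eq:high}\\
Y(t,k)&\le CA(t)^qk^{1-q}, &&k>0.\label{eq:critical}
\end{align}
\end{lemma}

\begin{proof}
Let $w$ be either the constant $u_+$ or the wave $w^R$, and let $m\ge0$ be a Lipschitz function of time alone. Set $g=u-w-m$ and $a=(u+w+m)/2$, so that $ag=\frac12u^2-\frac12(w+m)^2$. Since $w_t+ww_x=0$ and $w_x\ge0$,
\begin{equation}\label{eq:subsolution}
g_t+(ag)_x+\Lambda^\alpha g=-\Lambda^\alpha w-m'-mw_x\le-\Lambda^\alpha w-m'.
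\end{equation}

Take first $w=u_+$ and $m=k$. The right-hand side of \eqref{eq:subsolution} vanishes, so Lemma~\ref{lem:linear} gives $\int_\R(u(t,x)-u_+-k)^+dx\le\int_\R(u_0-u_+-k)^+dx$. This implies \eqref{eq:high}, because $z-d\le u-u_+\le z$.

Take next $w=w^R$ and $m(s)=\lambda A(s)$ with $\lambda>0$. The right-hand side of \eqref{eq:subsolution} equals $F$ for $s<1$ and $F-\lambda/s$ for $s>1$. By Lemma~\ref{lem:linear}, \eqref{eq:initial}, and \eqref{eq:F-bounds},
\[
\begin{aligned}
Y\bigl(t,\lambda A(t)\bigr)
&\le Y\bigl(0,\lambda(1+M)\bigr)+C\int_0^1s^{1-\alpha}\,ds+C\lambda^{1-q}\log^+t\\
&\le CA(t)\lambda^{1-q}+C.
\end{aligned}
\]
Given $t$ and $k$, we choose $\lambda=k/A(t)$ and obtain $Y(t,k)\le CA(t)^qk^{1-q}+C$. Since $A(t)\ge1$, this proves \eqref{eq:critical} for $k\le2d$. For $k>2d$, we have $Y(t,k)\le Y(0,k-d)\le Y(0,k/2)$ by \eqref{eq:high}, and \eqref{eq:critical} follows from \eqref{eq:initial}.
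\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $-u(t,-x)$ solves the same equation, with end states $-u_+<-u_-$ and with error $-z(t,-x)$. It is therefore enough to estimate $z^+$. The case $t=0$ is immediate, so we fix $t>0$ and write $A=A(t)$ and $z=z(t,\cdot)$.

\smallskip
\noindent{\bf Step 1}: \emph{The supremum.} Lemma~\ref{lem:slope} and $w^R_x\ge0$ give $z_x\le1/t$. If $z(x)=h>0$ at some point, then $z(x-y)\ge h-y/t$ for all $y\ge0$. Hence, by \eqref{eq:critical},
\[
\frac{th^2}{8}=\int_0^{th/2}\Bigl(\frac h2-\frac yt\Bigr)dy\le Y(t,h/2)\le CA^qh^{1-q}.
\]
Solving for $h$, we find
\begin{equation}\label{eq:sup}
z^+\le H:=CA\,(tA)^{-1/(q+1)}.
\end{equation}

\smallskip
\noindent{\bf Step 2}: \emph{The $L^p$ norm.} For finite $p$, we use the identity
\begin{equation}\label{eq:layer}
r^p=p(p-1)\int_0^\infty k^{p-2}(r-k)^+\,dk,\qquad r\ge0.
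\end{equation}
Together with \eqref{eq:critical} and $p>q$, it gives, for every $h>0$,
\[
\|\min\{z^+,h\}\|_p^p\le p(p-1)\int_0^hk^{p-2}Y(t,k)\,dk\le CA^qh^{p-q}.
\]
Thus
\begin{equation}\label{eq:capped}
\|\min\{z^+,h\}\|_p\le CA^{q/p}h^{1-q/p},
\end{equation}
which is trivially true for $p=\infty$ as well. Taking $h=H$ and using $(1-q/p)/(q+1)=\gamma_p$, we obtain $\|z^+\|_p\le CA\,(tA)^{-\gamma_p}$. This is \eqref{eq:sharp}. For $t\ge1$, we have $t^{-\gamma_p}\le2(1+t)^{-\gamma_p}$ and
\[
A^{1-\gamma_p}\le A\le(1+M)\bigl[1+\log(2+t)\bigr].
\]
So \eqref{eq:main} holds for $t\ge1$, without the term $\|z_0\|_p$.

\smallskip
\noindent{\bf Step 3}: \emph{Short times.} Let $t\le1$, so that $A=1+M$, and write $z^+=\min\{z^+,d\}+(z-d)^+$. By \eqref{eq:capped}, the first term has $L^p$ norm at most $C(1+M)$. The second has $L^p$ norm at most $\|z_0\|_p$. For finite $p$, this follows by integrating \eqref{eq:high} against $p(p-1)k^{p-2}\,dk$ and using \eqref{eq:layer}; for $p=\infty$, take $k=\|z_0\|_\infty$ in \eqref{eq:high}. Since $(1+t)^{-\gamma_p}\ge1/2$, we obtain \eqref{eq:main} for $t\le1$.
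\end{proof}

We turn to the lower bound. To the left of the fan, the source $F$ has a fixed sign, and its effect accumulates like $\log t$. We detect this with one test function.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replacing $u$ by $u(t,x+u_-t)-u_-$, we may assume that $u_-=0$ and $u_+=d$. Fix a nonzero $\psi\in C_c^\infty((-2,-1))$ with $0\le\psi\le1$. Let $K\ge1$ be a constant to be chosen, let $t$ be so large that $\log t\ge1+M$, and set
\[
L=(t\log t)^{1/\alpha},\qquad \ell=KL,\qquad \psi_\ell(x)=\psi(x/\ell).
\]
For $x<0$, we have $w^R=0$, and hence $z_t+zz_x+\Lambda^\alpha z=F$. We test this equation with $\psi_\ell$ and move $\Lambda^\alpha$ onto $\psi_\ell$ by Fubini's theorem, as in the proof of \eqref{eq:kato}. The result is
\begin{equation}\label{eq:tested}
\int_\R z(t,x)\psi_\ell\,dx=\int_0^t\!\!\int_\R F\psi_\ell\,dx\,ds
+\int_0^t\!\!\int_\R\Bigl(\frac{z^2}{2}\psi_\ell'-z\Lambda^\alpha\psi_\ell\Bigr)dx\,ds
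+\int_\R z_0\psi_\ell\,dx.
\end{equation}
We estimate the three terms on the right in turn, with constants independent of $K$.

\smallskip
By \eqref{eq:F}, $F>0$ on the support of $\psi_\ell$, and there
\[
F(s,x)\ge\kappa(1-2^{1-\alpha})(2\ell)^{1-\alpha}s^{-1}\qquad\text{if }s\ge2\ell/d.
\]
Fix $\theta\in(1/\alpha,1)$. For $t$ large, depending on $K$, we have $t^\theta\ge2\ell/d$. Integrating over $s\in[t^\theta,t]$, we see that the first term is at least $c_1\ell^{2-\alpha}\log t$, with $c_1=c_1(\alpha)>0$.

\smallskip
By \eqref{eq:sharp}, $\|z(s,\cdot)\|_\infty\le Cs^{1/\alpha-1}(\log t)^{1/\alpha}$ for $0<s\le t$. Also, $\|\psi_\ell'\|_1\le C$ and $\|\Lambda^\alpha\psi_\ell\|_1\le C\ell^{1-\alpha}\le CL^{1-\alpha}$. Since $\alpha<2$, the second term is bounded in absolute value by
\[
C\frac{L^2}{t}+CL^{2-\alpha}\le C_1L^{2-\alpha}\log t=C_1K^{\alpha-2}\ell^{2-\alpha}\log t.
\]

\smallskip
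For the third term, we use $|z_0|\le k+(|z_0|-k)^+$ and \eqref{eq:initial} with $k=\ell^{1-\alpha}$. Its absolute value is at most $C(1+M^q)\ell^{2-\alpha}$.

\smallskip
Now choose $K$ so that $C_1K^{\alpha-2}\le c_1/2$. For all $t\ge t_0(\alpha,d,M)$, identity \eqref{eq:tested} and H\"older's inequality give
\[
\frac{c_1}{4}\,\ell^{2-\alpha}\log t\le\int_\R z(t,x)\psi_\ell\,dx\le\ell^{1-1/p}\|z(t,\cdot)\|_p.
\]
Since $\ell^{1-\alpha+1/p}\ge K^{1-\alpha}(t\log t)^{-\gamma_p}$, this proves \eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alibaud}
N. Alibaud, \emph{Entropy formulation for fractal conservation laws}, J. Evol. Equ. \textbf{7} (2007), 145--175.

\bibitem{AA}
N. Alibaud and B. Andreianov, \emph{Non-uniqueness of weak solutions for the fractal Burgers equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 997--1016.

\bibitem{BC}
Ph. B\'enilan and M. G. Crandall, \emph{Completely accretive operators}, in Semigroup Theory and Evolution Equations (Delft, 1989), Lecture Notes in Pure and Appl. Math. \textbf{135}, Dekker, New York, 1991, 41--75.

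\bibitem{DGV}
J. Droniou, T. Gallou\"et, and J. Vovelle, \emph{Global solution and smoothing effect for a non-local regularization of a hyperbolic equation}, J. Evol. Equ. \textbf{3} (2003), 499--521.

\bibitem{DI}
J. Droniou and C. Imbert, \emph{Fractal first-order partial differential equations}, Arch. Ration. Mech. Anal. \textbf{182} (2006), 299--331.

\bibitem{EJ}
J. Endal and E. R. Jakobsen, \emph{$L^1$ contraction for bounded (nonintegrable) solutions of degenerate parabolic equations}, SIAM J. Math. Anal. \textbf{46} (2014), 3957--3982.

\bibitem{HN}
Y. Hattori and K. Nishihara, \emph{A note on the stability of the rarefaction wave of the Burgers equation}, Japan J. Indust. Appl. Math. \textbf{8} (1991), 85--96.

\bibitem{IS}
L. I. Ignat and D. Stan, \emph{Asymptotic behaviour of solutions to fractional diffusion-convection equations}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 258--281.

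\bibitem{KMX}
G. Karch, C. Miao, and X. Xu, \emph{On convergence of solutions of fractal Burgers equation toward rarefaction waves}, SIAM J. Math. Anal. \textbf{39} (2008), 1536--1549.

\bibitem{Oleinik}
O. A. Ole\u{\i}nik, \emph{Discontinuous solutions of non-linear differential equations}, Uspekhi Mat. Nauk \textbf{12} (1957), no.~3, 3--73.

\bibitem{PS1}
T. Phan and A. Stefanov, \emph{Optimal decay exponents for fractional Burgers rarefaction waves}, arXiv:2610.42125 (2026).

\bibitem{PS2}
T. Phan and A. Stefanov, \emph{Global stability of the rarefaction waves for a parabolic-elliptic system}, arXiv:2612.11250 (2026).

\end{thebibliography}

\end{document}
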